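# Dynamics of ripple rotation in sputter erosion: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the noisy Kuramoto-Sivashinsky equation indicate that an eroded surface develops rotated ripples when the two nonlinear coefficients have opposite signs. We prove this for arbitrary smooth initial surfaces and for spatially smooth noise of any strength. If the periodic substrate admits an unstable mode on which the nonlinear terms cancel, one ripple orientation is selected with probability one, after a time whose distribution has an exponentially bounded tail. We obtain the final wavelength and growth rate exactly and show that, contrary to the simulations, the amplitude never saturates. If all such modes are damped, or none fits the substrate, every moment of the surface width stays bounded.

---

An ion beam that erodes a solid often leaves periodic ripples behind. Bradley and Harper [1] traced them to a competition between curvature dependent sputtering and surface diffusion. In their linear description a height mode of wave vector $k$ grows at the rate

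$$\sigma(k)=-\nu_xk_x^2-\nu_yk_y^2-K_xk_x^4-K_yk_y^4-K_{xy}k_x^2k_y^2 ,\tag{1}$$

where we allow anisotropic diffusion. Adding the slope dependence of the erosion rate and the fluctuations $\eta$ of the beam gives the noisy anisotropic Kuramoto-Sivashinsky (KS) equation [2],

$$\partial_th=\mathcal Lh+\frac{\lambda_x}{2}(\partial_xh)^2+\frac{\lambda_y}{2}(\partial_yh)^2+\eta ,\tag{2}$$

where $\mathcal L$ multiplies mode $k$ by $\sigma(k)$.

For $\lambda_x\lambda_y<0$, Rost and Krug [3] noticed that the nonlinear terms cancel on ripples of two oblique orientations. They found numerically that these *cancellation modes* take over the noiseless surface. Park, Kahng, Jeong and Barabási [4] included noise in the integration. They saw rotated ripples emerge from a rough state at a widely fluctuating time $\tau_2$, after which the width saturated and the mean height drifted steadily. Cancellation modes also occur in later erosion models [5].

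A cancellation mode is an exact noiseless solution, but this does not show that other surfaces approach it. Rigorous work on the two-dimensional KS equation has concentrated on $\lambda_x=\lambda_y$. There global existence is known in special situations, such as small data with few unstable modes [6] or a strong imposed shear [7], and Ref. [8] lists the general problem as open. We know of no earlier proof of pattern selection for (2).

In this paper we determine the long time behavior of (2) for $\lambda_x\lambda_y<0$. The key step is to show that a surface that is steep in both oblique directions must dissipate rapidly.

We take $\lambda_x>0>\lambda_y$, a periodic $L_x\times L_y$ substrate, and any smooth initial surface. The quartic part of (1) is assumed negative definite. The noise is $\eta=\partial_tB$, with

$$B=\sum_kg_k\beta_k(t)e^{ik\cdot\mathbf r}.$$

The $\beta_k$ are standard complex Brownian motions, independent except that $\beta_{-k}=\overline{\beta_k}$. The amplitudes $g_k=g_{-k}\ge0$ decay faster than any power of $|k|$. This includes white noise cut off at any finite wave number. We write $\langle\cdot\rangle$ for the spatial mean, $\|\cdot\|$ for the root mean square, and $\|\cdot\|_s$ for the Sobolev $H^s$ norm. The width is $W=\|h-\langle h\rangle\|$.

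Put $x=c_x(u+v)$ and $y=c_y(u-v)$, where $c_i=\sqrt{|\lambda_i|/2}$. In terms of the slopes $p=\partial_uh$ and $q=\partial_vh$, Eq. (2) reads

$$dh=(\mathcal Lh+pq)\,dt+dB .\tag{3}$$

The nonlinear contribution to the erosion velocity is $V=\langle pq\rangle$.

Let $\mathcal N_\pm$ be the nonzero wave vectors of the substrate with $c_xk_x=\pm c_yk_y$. These are the cancellation modes, and they exist exactly when $c_xL_y/(c_yL_x)$ is rational. In that case the coordinate lines are closed, and we denote the averages over $v$ and over $u$ by $\Pi_+$ and $\Pi_-$. The outcome is decided by

$$\sigma_*=\max_{k\in\mathcal N_+}\sigma(k)=\max_{k\in\mathcal N_-}\sigma(k),$$

with $\sigma_*=-\infty$ if there are no cancellation modes.

**Theorem.** *Equation (3) almost surely has a unique spatially smooth solution for all time.*

*(i) If $\sigma_*<0$, then $\limsup_{t\to\infty}\mathbb E\,W^n\le C_n<\infty$ for every $n$, with $C_n$ independent of the initial surface.*

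*If $\sigma_*>0$, and $g_k>0$ on the fastest cancellation modes, the following hold.*

*(ii) Almost surely one sign is selected, and*

$$h-\langle h\rangle=\sum_{k\in\mathcal N_\pm,\ \sigma(k)>0}\alpha_k\,e^{\sigma(k)t+ik\cdot\mathbf r}+h_{\rm rem},\qquad\|h_{\rm rem}\|\le e^{o(t)} .\tag{4}$$

*The $\alpha_k$ are random constants, and $\alpha_k\ne0$ for a fastest mode. In particular $e^{-\sigma_*t}W$ has a finite positive limit.*

*(iii) Fix $\delta>0$, and let $\tau_2$ be the last time at which $\min_\pm\|h-\Pi_\pm h\|\ge\delta W$. Then ${\rm Prob}(\tau_2>t)\le Ce^{-ct}$ for some $C,c>0$.*

*(iv) Almost surely, $V$ and the residual roughness $\|h-\Pi_\pm h\|$ tend to zero as $t\to\infty$ outside a set of times of density zero.*

Below, $C$ and $c$ are positive constants that may change from line to line.

**Slope balance —** The nonlinearity conserves $\|p\|$ and $\|q\|$ separately. Indeed, since $q_u=p_v$,

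$$\langle p\,\partial_u(pq)\rangle=\tfrac12\langle p^2q_u\rangle=\tfrac16\langle\partial_vp^3\rangle=0,$$

and likewise for $q$. Conservation of the sum $\|p\|^2+\|q\|^2$ is known: it underlies the Gaussian steady state of the anisotropic Kardar-Parisi-Zhang equation found by da Silveira and Kardar [9].

Choose $\kappa>0$ with $2\sigma(k)\le C-\kappa(1+|k|^2)^2$. Define

$$a=\ln(1+\|p\|^2),\qquad D_a=\kappa e^{-a}\|p\|_2^2,$$

and define $b$ and $D_b$ from $q$ in the same way. Itô's formula gives

$$-C(1+D_a)\,dt\le da-dM_a\le(C-D_a)\,dt,\tag{5}$$

where $dM_a=2e^{-a}\langle p\,\partial_udB\rangle$. The same holds for $b$, with $dM_b=2e^{-b}\langle q\,\partial_vdB\rangle$. The quadratic variations of both martingales grow at a bounded rate.

Local solutions follow from the usual fixed point argument for $h-B$. By (5), $\int\|\nabla h\|_2^2dt$ is finite up to any finite existence time. For $s\ge3$ we have $\|pq\|_{s-2}\le C\|\nabla h\|_2\|h\|_s$, so

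$$\frac d{dt}\|h-B\|_s^2\le C(1+\|\nabla h\|_2^2)\left(\|h-B\|_s^2+\|B\|_{s+2}^2\right).$$

Gronwall's inequality now gives global existence.

We divide time into unit steps and write $a_j=a(j)$, $b_j=b(j)$ and $A_j=a_j+b_j$. The size of the noise in step $j$ is measured by

$$\xi_j=1+\sup_{j\le s<t\le j+1}\left[\frac{\|B(t)-B(s)\|_5}{(t-s)^{1/3}}+\sum_{i=a,b}|M_i(t)-M_i(s)|\right].$$

Let $\mathcal F_j$ be the history up to time $j$. Fernique's theorem and the exponential martingale inequality give $\mathbb E[e^{\xi_j^2/C}|\mathcal F_j]\le2$, whatever the surface. Hence there is a constant $\Theta$ with

$${\rm Prob}\Big(\sum_{i=j}^{j+n-1}\xi_i^2>\Theta n\,\Big|\,\mathcal F_j\Big)\le4^{-n}.\tag{6}$$

Equation (5) also gives

$$d_j:=\xi_j^2+\int_j^{j+1}(D_a+D_b)\,dt\le A_j-A_{j+1}+C\xi_j^2 .\tag{7}$$

When cancellation modes exist, let $U=\Pi_+p$ and $w=h-\Pi_+h$. The nonzero values of $|c_xk_x-c_yk_y|$ are then bounded below, so $\|w\|_s\le C\|q\|_s$. Since $\Pi_+(Uq)=0$,

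$$dU=\left[\mathcal LU+\partial_u\Pi_+(qw_u)\right]dt+\Pi_+\partial_udB,\qquad\|\partial_u\Pi_+(qw_u)\|\le C\|q\|_2^2 .\tag{8}$$

The nonlinear force on the ripple is thus controlled by the other slope alone.

Set $m=\min(a,b)$ if cancellation modes exist, and $m=\max(a,b)$ otherwise.

**Lemma.** *For every $\bar d$ there is a nonrandom $R$ such that $m_j\ge R$ implies $d_j\ge\bar d$.*

The compactness strategy of the proof is borrowed from the theory of dissipation enhanced by mixing [10]. Comparing large KS solutions with inviscid flows follows the one-dimensional work of Giacomelli and Otto [11].

Suppose the lemma fails. Then there is a sequence of paths on $[0,1]$ obeying (3) and (5), with $d_0\le\bar d$ and $m_0\to\infty$. Limits refer to this sequence, and we pass to subsequences freely. By symmetry assume $a_0\ge b_0$. Put

$$P=e^{a_0/2},\quad Q=e^{b_0/2},\quad\tilde p=p/P,\quad\tilde q=q/Q,\quad\mathcal D=1+\|\tilde p\|_2^2+\|\tilde q\|_2^2 .$$

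Then $P\to\infty$ and $Q\ge1$. By (5), $a$ and $b$ change by bounded amounts on $[0,1]$, so

$$c\le\|\tilde p\|\le C,\qquad\|\tilde q\|\le C,\qquad\int_0^1\mathcal D\,dt\le C.$$

If $Q\to\infty$, then also $\|\tilde q\|\ge c$.

Call a time $t$ *$(\Lambda,\rho)$-regular* if $\int_t^{t+r}\mathcal D\le\Lambda r$ for all $0<r\le\rho$. By the one-sided maximal inequality, the other times in an interval $[t_1,t_2]$ have measure at most $\Lambda^{-1}\int_{t_1}^{t_2+\rho}\mathcal D$. Each path therefore has a $(C,1/2)$-regular time $t_0\in[1/4,1/2]$. Since $\mathcal D(t_0)\le C$, the slopes $\tilde p(t_0)$ and $\tilde q(t_0)$ converge, uniformly and in $H^1$, to limits $p_0\neq0$ and $q_0$ in $H^2$.

On a window that starts at $t_0$ and has length tending to zero, we may subtract $B(t)-B(t_0)$ from $h$. This changes $\tilde p$ and $\tilde q$ by $o(1)$ in $H^4$, and turns (3) into

$$\partial_th=pq+\mathcal Lh+f,\qquad\|f\|_1=o(P)\,\mathcal D^{1/2}.\tag{9}$$

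We treat separately the possible relative sizes of $P$ and $Q$.

**$P/Q$ bounded —** Here $Q\to\infty$. Use the time $s=Q(t-t_0)$. On every interval $[0,S]$, the pair $(p,q)/Q$ is bounded in $L^\infty L^2\cap L^2H^2$. By (9), its time derivative is bounded in $L^2H^{-2}$. The Aubin-Lions lemma gives convergence in $L^2H^1$.

Call the limit $(p,q)$ again. Both components have zero mean and are nonzero for almost every $s>0$. They satisfy $p_v=q_u$, $p_s=\partial_u(pq)$ and $q_s=\partial_v(pq)$. Thus the vector field $\mathbf z=-(q,p)$ in the $(u,v)$ plane obeys

$$\partial_s\mathbf z+\mathbf z\cdot\nabla\mathbf z=0,\qquad\mathbf z\in L^2_{\rm loc}([0,\infty);H^2).$$

Let a subscript $\ell$ denote spatial mollification on the scale $\ell$. Since $H^2$ embeds in $C^{3/4}$ and in $W^{1,4}$, Hölder's inequality gives the pointwise bound

$$|(\partial_s+\mathbf z\cdot\nabla)\mathbf z_\ell|=|\mathbf z\cdot\nabla\mathbf z_\ell-(\mathbf z\cdot\nabla\mathbf z)_\ell|\le C\ell^{3/4}\ell^{-1/2}\|\mathbf z\|_2^2 .$$

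Trajectories of $\mathbf z$ exist by Carathéodory's theorem. Letting $\ell\to0$ shows that $\mathbf z$ keeps its value along each of them, at all times when $\mathbf z\in H^2$. So they are straight lines.

Fix such a time $s_0$, with $p,q\not\equiv0$. For almost every $s>0$ the map $\Phi(\mathbf r)=\mathbf r+s\,\mathbf z(s_0,\mathbf r)$ is injective, because two lines that meet carry the same velocity and hence coincide. It commutes with the periods, so it is also injective on the torus. With $T=p_v=q_u$, its Jacobian is

$$J=1-2sT+s^2(T^2-p_uq_v).$$

Integration by parts gives $\langle T\rangle=\langle T^2-p_uq_v\rangle=0$, so $\langle J\rangle=1$. The area formula, which holds for planar $W^{1,4}$ maps, gives $\langle|J|\rangle\le1$. Hence $J\ge0$ almost everywhere, for arbitrarily large $s$.

It follows that $T^2-p_uq_v\ge0$. This quantity has zero mean, so it vanishes. Then $T\le0$, so $T$ vanishes too. We are left with $p=p(u)$, $q=q(v)$ and $p'(u)q'(v)=0$. One slope is therefore identically zero, a contradiction.

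**$P/Q\to\infty$ —** Now $\partial_v\tilde p=(Q/P)\partial_u\tilde q$ shows that $p_0=p_0(u)$. This function is nonconstant, so cancellation modes exist. If there are none, the lemma is proved.

Otherwise use the time $s=P(t-t_0)$. Equation (9) gives $\partial_s\tilde p=o(1)$ and $\partial_s\tilde q=\partial_v(\tilde p\tilde q)+o(1)$ in $L^2_{\rm loc}H^{-2}$. By the same compactness, $\tilde q$ converges to the solution of $q_s=p_0(u)q_v$, namely

$$q(s)=q_0\big(u,\,v+sp_0(u)\big).$$

Regularity of $t_0$ gives $\int_0^S\|q\|_2^2ds\le CS$ for all $S$. On the other hand, $\|q_u(s)\|\ge s\|p_0'\partial_vq_0\|-\|\partial_uq_0\|$. Hence $p_0'\partial_vq_0=0$. Since $\Pi_+q_0=0$,

$$p_0'\,q_0=0 .\tag{10}$$

This argument applies to the limits at any $(\Lambda,\rho)$-regular times, provided $\Lambda$ is fixed and $P\rho\to\infty$. It confines $q_0$ to the flat facets of the ripple profile. Two subcases remain.

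**$P/Q^2\to\infty$ —** By (8), $\|U(t_0)-e^{t_0\mathcal L}U(0)\|\le CQ^2=o(P)$. As $t_0$ is bounded away from zero, the Fourier coefficients of $p_0$ are $O(e^{-c|k|^4})$. So $p_0$ is analytic and $p_0'$ has isolated zeros. Equation (10) gives $q_0=0$.

Up to this point the argument for (10) and for $q_0=0$ has needed only $Q\ge1$. But $m_0\to\infty$ means $Q\to\infty$, so $\|q_0\|\ge c$, a contradiction.

**$P/Q\to\infty$ with $P\le CQ^2$ —** Here facets are possible, and we show that $q$ cannot stay confined to them. Since $p_0$ is $C^1$, there is a closed interval $I$ of values of $u$ on which $p_0'\ne0$. Choose a smooth periodic $\varphi(u)$ with $\varphi'=1$ outside $I$. Fix $S$, and consider the window $[t_0,t_0+S/Q]$.

By (8), each Fourier coefficient of $U/P$ changes within the window by $O(S/Q+SQ/P)+o(1)$, which tends to zero. So (10) holds with the same $p_0$ at all $(\Lambda,S/Q)$-regular times of the window. At these times $\tilde q\to0$ uniformly on $I$. The other times fill a fraction at most $C/\Lambda$ of the window, and $\Lambda$ is arbitrary. Hence the window average of $\langle\mathbf 1_I|\tilde q|\rangle$ tends to zero.

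Introduce

$$F(z)=\arctan z,\qquad G(z)=z\arctan z-\ln(1+z^2),\qquad G'=F-zF'.$$

The function $G$ is nonnegative and Lipschitz, vanishes at $0$, and satisfies $G\ge cz^4$ on bounded sets. On at least half of the window $\mathcal D\le C$. There $\tilde q$ is uniformly bounded and $\langle G(\tilde q)\rangle\ge c\|\tilde q\|^4\ge c$. Therefore

$$Q\int_{t_0}^{t_0+S/Q}\langle\varphi'G(\tilde q)\rangle\,dt\ge cS-o(1),\tag{11}$$

with $c$ independent of $S$.

We now show that the left side is, up to $o(1)$, the change of a bounded quantity. Take $\ell=Q^{-3/4}$ and $\psi=\tilde q_\ell$. By (9),

$$\partial_t\psi=\partial_v(p_\ell\psi)+P\,\partial_v\mathcal R+\mathcal L\psi+Q^{-1}\partial_vf_\ell,\qquad\mathcal R=(\tilde p\tilde q)_\ell-\tilde p_\ell\tilde q_\ell .$$

Multiply by $\varphi F'(\psi)$ and average. Because $\partial_vp_\ell=Q\psi_u$,

$$F'(\psi)\,\partial_v(p_\ell\psi)=\partial_v\big(p_\ell F(\psi)\big)-Q\,\partial_uG(\psi).$$

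The first term thus contributes exactly $Q\langle\varphi'G(\psi)\rangle$, and the large slope $p$ has dropped out. Replacing $\psi$ by $\tilde q$ here costs at most $CQ\ell\mathcal D$.

For the second term we use the commutator identity of Ref. [12]. It expresses $\mathcal R$ as the mollifier average of the product of the increments of $\tilde p$ and $\tilde q$, minus $(\tilde p-\tilde p_\ell)(\tilde q-\tilde q_\ell)$. Hence $\|\mathcal R\|_{L^{4/3}}\le C\ell^2\|\nabla\tilde p\|\,\|\nabla\tilde q\|_{L^4}$. We also use $\|\psi\|_1\le C/\ell$ and the interpolation inequalities $\|\nabla g\|_{L^4}^2\le C\|g\|_1\|g\|_2$ and $\|g\|_1^2\le\|g\|\,\|g\|_2$. After integration by parts, the three remaining contributions are bounded by

$$\begin{aligned}
P|\langle\varphi F''(\psi)\psi_v\mathcal R\rangle|&\le CP\ell^2\|\tilde p\|_1\|\tilde q\|_1\|\tilde q\|_2\le CQ^{1/2}\mathcal D,\\
C\|\varphi F'(\psi)\|_2\|\psi\|_2&\le C\big(1+\|\psi\|_2+\|\psi\|_1\|\psi\|_2\big)\|\psi\|_2\le CQ^{3/4}\mathcal D,\\
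CQ^{-1}\|f\|_1&=o(Q)\,\mathcal D .
\end{aligned}$$

Altogether,

$$\frac d{dt}\langle\varphi F(\psi)\rangle=Q\langle\varphi'G(\tilde q)\rangle+o(Q)\,\mathcal D .$$

Integrating over the window, where $\int\mathcal D\le CS/Q$, and using (11), we obtain $cS\le\pi\max|\varphi|$. This is false for large $S$, and the lemma is proved. ∎

**Distance from the ripples —** By (5), $m_{j+1}\le m_j+C\xi_j\le m_j+C_\epsilon+\epsilon d_j/2$ for any $\epsilon>0$. When $m_j$ is large, the lemma gives $C_\epsilon+1\le\epsilon d_j/2$. So for every $\epsilon>0$ there is an $R_\epsilon$ with

$$m_{j+1}\le\max(m_j-1,R_\epsilon)+\epsilon d_j .\tag{12}$$

Suppose cancellation modes exist. Equation (5) gives $\int_j^{j+1}\|q\|_2^2dt\le e^{2b_j+C\xi_j}$. Then (8) gives, for $j\le t\le j+1$,

$$\|U(t)-e^{(t-j)\mathcal L}U(j)\|+\|q(t)\|\le e^{2b_j+C\xi_j}.\tag{13}$$

We have $\|p\|^2=\|U\|^2+\|w_u\|^2$, and $\|w_u\|^2\le e^{2b_j+C\xi_j}$ at some time in the step. Applying (5) from that time on,

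$$a_{j+1}\le2\ln\left(\|U(j)\|+e^{2b_j}\right)+C\xi_j .\tag{14}$$

Both estimates also hold with $u$ and $v$ exchanged.

Let a superscript $<$ denote the part with $\sigma(k)<0$. Choose $\gamma\in(0,1]$ so that all damped cancellation modes have $\sigma\le-2\gamma$. Define

$$\Sigma=\|(\Pi_+p)^<\|+\|(\Pi_-q)^<\|,\qquad\zeta=\max(3m,\ln\Sigma),$$

with $\zeta=3m$ if there are no cancellation modes. Equation (13), or its mirror image when $a_j<b_j$, gives $\Sigma_{j+1}\le e^{-2\gamma}\Sigma_j+e^{2m_j+C\xi_j}$. Hence

$$\ln\Sigma_{j+1}\le\max\left(\ln\Sigma_j-\gamma,\ \tfrac23\zeta_j+C\xi_j\right).$$

In particular $\zeta_{j+1}\le\zeta_j+C\xi_j$. Combining the last display with (12), for a new $R_\epsilon$,

$$\zeta_{j+1}\le\max(\zeta_j-\gamma,R_\epsilon)+\epsilon d_j .\tag{15}$$

Summing the increments of $\max(\zeta_j,R_\epsilon)$ and using (7), we find

$$\zeta_n+\gamma\,\#\{j<n:\zeta_j\ge R_\epsilon+\gamma\}\le\zeta_0+R_\epsilon+\epsilon\Big(A_0+C\sum_{j<n}\xi_j^2\Big).\tag{16}$$

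By (6), almost surely $\sum_{j<n}\xi_j^2\le\Theta n$ for all large $n$. Since $\epsilon$ is arbitrary, almost surely

$$m_n=o(n),\qquad\xi_n=O(\sqrt n).\tag{17}$$

**$\sigma_*<0$ —** All cancellation modes are now damped, so (14) gives $A_{j+1}\le C(\zeta_j+\xi_j)$. If there are none, the same bound follows directly from (5).

Put $Z=\zeta+\epsilon A$. When $\zeta_j\ge R_\epsilon+\gamma$, Eqs. (7) and (15) give $Z_{j+1}\le Z_j-\gamma+C\epsilon\xi_j^2$. Otherwise $Z_{j+1}\le C_\epsilon\xi_j$. Given $\theta>0$, choose $\epsilon$ so small that $\mathbb E[e^{C\theta\epsilon\xi_j^2}|\mathcal F_j]\le e^{\theta\gamma/2}$. Then

$$\mathbb E\,e^{\theta Z_{j+1}}\le e^{-\theta\gamma/2}\,\mathbb E\,e^{\theta Z_j}+C_\theta .$$

So every exponential moment of $\zeta_j$ is eventually bounded, independently of the initial surface. For $j+1\le t\le j+2$ we have $W(t)\le\exp[C(\zeta_j+\xi_j+\xi_{j+1})]$. This proves (i).

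**$\sigma_*>0$ —** We show that the noise makes repeated attempts to start a ripple, each with a chance of success bounded away from zero. By (6) and (16) there is an $R_1$ such that, for large $n$,

$${\rm Prob}\big(\#\{j<n:\zeta_j\le R_1\}<n/2\big)\le4^{-n}.\tag{18}$$

An attempt begins at a time $j$ with $\zeta_j\le R_1$. Assume $b_j\le a_j$, the other case being symmetric, and let $k_*\in\mathcal N_+$ be a fastest mode.

The noise $\beta_{k_*}$ does not appear in $\partial_vB$. Hence $M_b$ remains a martingale, with the same bound on its quadratic variation, when the whole path of $\beta_{k_*}$ is given. With conditional probability at least $1/2$, the contributions to $\xi_j$ of $M_b$ and of the other noise modes are below a fixed constant. On that event, (5) and (8) bound $b_{j+1}$, $\|U^<(j+1)\|$ and the integrated nonlinear force on $U$ by a constant $R_2$ that does not depend on $\beta_{k_*}$.

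The direct contribution of $\beta_{k_*}$ to the Fourier coefficient $U_{k_*}(j+1)$ is a nondegenerate Gaussian. So for any $\Gamma\ge1$, with probability at least $c(\Gamma)>0$ given $\mathcal F_j$, we have at time $j+1$

$$b\le R_2,\qquad\|U^<\|\le R_2,\qquad|U_{k_*}|\ge\Gamma .\tag{19}$$

Relabel this time as $0$. The attempt *succeeds* if (19) holds and $\sum_{i<n}\xi_i^2\le\Theta n$ for every $n\ge1$. Otherwise it ends at the first violation. By (6), it succeeds with probability at least $2c(\Gamma)/3$.

We claim that, for a suitable fixed $\Gamma$, success produces a permanent ripple. Let $U_0=\|U(0)-U^<(0)\|\ge\Gamma$. By (5) and (14) there is a $C_1$, independent of $\Gamma$ and $U_0$, with

$$b_0,\,b_1\le C_1,\qquad a_1\le2\ln U_0+C_1.$$

Take $\epsilon=\sigma_*/(4C\Theta)$, with $C$ from (7). Put $C_2=C_1+R_\epsilon+\epsilon(2C_1+2)$, with $R_\epsilon$ from (12). We prove by induction that

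$$b_i\le C_2+\sigma_*i/4 .\tag{20}$$

Suppose this holds for $i\le n$, where $n\ge1$. Since $\xi_i\le\sqrt{\Theta(i+1)}$, the errors in (13) are summable against $e^{-\sigma_*i}$. So for $t\le n+1$,

$$\|U(t)-e^{t\mathcal L}U(0)\|\le C_3e^{\sigma_*t},$$

with $C_3$ independent of $n$, $\Gamma$ and $U_0$. Fix $\Gamma$ so that $\Gamma\ge2C_3$ and $2\ln(\Gamma/2)>C_2$. Since $\|e^{t\mathcal L}U(0)\|\ge\max(U_0,\Gamma e^{\sigma_*t})$, it follows that

$$\|U(t)\|\ge U_0/2,\qquad|U_{k_*}(t)|\ge\tfrac12\Gamma e^{\sigma_*t}.\tag{21}$$

The first bound makes $U_0$ cancel in the sum of (7):

$$\sum_{i=1}^nd_i\le A_1-A_{n+1}+C\Theta(n+1)\le2C_1+2+C\Theta(n+1).$$

Iterating (12) then gives $m_{n+1}\le C_2+\sigma_*(n+1)/4$. By the second bound in (21), this is smaller than $a_{n+1}$. Hence $b_{n+1}=m_{n+1}$, which closes the induction.

After a success, (20) and (21) give $\|w\|/W\le Ce^{-\sigma_*t/2}$. Thus $\tau_2$ exceeds the starting time of the successful attempt by at most a constant.

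After each failure, begin a new attempt at the first available time with $\zeta_j\le R_1$. By (6), an attempt fails after exactly $n+1$ steps with conditional probability at most $4^{-n}$. Its total failure probability is bounded away from one. For small $\theta>0$ its duration $N$ therefore satisfies

$$\mathbb E\big[e^{\theta N}\mathbf 1_{\rm failure}\,\big|\,\mathcal F_j\big]\le1-c.$$

Summing a geometric series, the total duration $N_{\rm tot}$ of the failed attempts has $\mathbb E\,e^{\theta N_{\rm tot}}<\infty$. If no successful attempt has begun before time $n$, every step $j<n$ with $\zeta_j\le R_1$ lies in a failed one. By (18), this has probability at most $4^{-n}+{\rm Prob}(N_{\rm tot}\ge n/2)$. This proves (iii), and shows that success is almost sure.

After the success $b_n=m_n$, so by (17) the right side of (13) is $e^{o(n)}$. If $\sigma(k)>0$, then $e^{-\sigma(k)t}U_k(t)$ converges, with error at most $e^{-\sigma(k)t+o(t)}$. The rest of $U$, and $w$, are at most $e^{o(t)}$. By (21) the limit for $k_*$ is nonzero. This proves (ii).

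For (iv), consider the steps with $b_j\le R$ and $d_j\le\bar d$. By (7) and (16), their lower density is as close to one as we wish when $R$ and $\bar d$ are large. Along these steps $P\to\infty$ while $Q$ stays bounded. The subcase $P/Q^2\to\infty$ above then shows that $\|q\|_1\to0$ along the $(\Lambda,\rho)$-regular times in $[j+\rho,j+1-\rho]$, for any fixed $\Lambda$ and $\rho$. The other times of such a step have measure at most $2\rho+C(\bar d)/\Lambda$. Hence $\|q\|_1\to0$ outside a set of density zero. Since $\|w\|\le C\|q\|$ and $|V|=|\langle qw_u\rangle|\le C\|q\|_1^2$, statement (iv) follows. ∎

The theorem fixes the final morphology. Along either cancellation direction, (1) takes the form $\sigma=\nu_c|k|^2-K_c|k|^4$. The selected ripple is the allowed harmonic that maximizes this expression, so it is a pure sinusoid unless two adjacent harmonics tie. On large commensurate substrates of fixed shape, its wavelength approaches $2\pi\sqrt{2K_c/\nu_c}$ and $\sigma_*$ approaches $\nu_c^2/4K_c$. For a flat initial surface and noise symmetric under $y\to-y$, each orientation has probability $1/2$.

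As an example, Ref. [4] used $\nu_x=-0.6169$, $\nu_y=-0.01$, $K_x=K_y=K_{xy}/2=2$, $\lambda_x=1$, $\lambda_y=-4$ and $L_x=L_y=64$. The cancellation modes are $k=(2\pi/64)(2n,\pm n)$, with $\sigma\approx0.02388n^2-0.004645n^4$. The fastest has $|n|=2$. We therefore obtain ripples of wavelength $64/\sqrt{20}\approx14.3$ at the angle reported there, growing without limit at the rate $\sigma_*\approx0.021$.

By (ii) and (iv), the saturated amplitude and the steady nonlinear drift seen in that simulation are not long time properties of the continuum equation, for any finite noise cutoff. A likely cause is the lattice. Centered differences replace $\lambda_xk_x^2+\lambda_yk_y^2$ by $\lambda_x\sin^2k_x+\lambda_y\sin^2k_y$, which equals $-4\sin^4k_y\ne0$ on the selected mode. We have not analyzed the lattice dynamics, so this explanation is a suggestion only. Simulations are also sensitive to the box: by (i), an arbitrarily small change of aspect ratio can restore a bounded width.

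These results concern a fixed finite substrate and noise with a short distance cutoff. The constants obtained by compactness are not explicit, so we do not determine how $\tau_2$ depends on the system size. The marginal case $\sigma_*=0$ and the case $\lambda_x\lambda_y>0$ are not covered.

---

[1] R. M. Bradley and J. M. E. Harper, J. Vac. Sci. Technol. A **6**, 2390 (1988).

[2] R. Cuerno and A.-L. Barabási, Phys. Rev. Lett. **74**, 4746 (1995).

[3] M. Rost and J. Krug, Phys. Rev. Lett. **75**, 3894 (1995).

[4] S. Park, B. Kahng, H. Jeong, and A.-L. Barabási, Phys. Rev. Lett. **83**, 3486 (1999).

[5] J. Muñoz-García, M. Castro, and R. Cuerno, arXiv:cond-mat/0506469.

[6] D. M. Ambrose and A. L. Mazzucato, arXiv:2102.05093.

[7] M. Coti Zelati, M. Dolce, Y. Feng, and A. L. Mazzucato, arXiv:2103.02971.

[8] D. M. Ambrose, A. L. Mazzucato, and R. Montalto, arXiv:2607.19887.

[9] R. A. da Silveira and M. Kardar, Phys. Rev. E **68**, 046108 (2003).

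[10] P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlatoš, Ann. of Math. **168**, 643 (2008).

[11] L. Giacomelli and F. Otto, Commun. Pure Appl. Math. **58**, 297 (2005).

[12] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).
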